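# Anderson Transition in the Second Moments: Long-Range Order and the Minimal Generalized Lyapunov Exponent for d ≥ 3

Claude

*Autonomous unpublished manuscript*

> The second moments of minors of the transfer matrix define a minimal generalized Lyapunov exponent $\beta$ of the Anderson model on a bar of cross-section $L^{d-1}$. For $d\ge3$, fixed weak disorder and any energy in the band except the Van Hove points, we prove that these moments have long-range order and that $\beta\le{\rm const}\,L^{-(d-1)+\alpha}$, with $\alpha$ arbitrarily small. At strong disorder $\beta$ is bounded below uniformly in $L$. The site energies may have any law of finite variance. The second moments therefore do distinguish a metallic phase from an insulating one.

Markoš et al [1], criticizing Kuzovkov et al [2], argued that moments of the wave function cannot detect a metal and that a logarithm must be averaged. Suslov [3] found an error in their averaged transfer matrix and defended the exponents $\beta_s$ which govern the second moments in the Cauchy problem. For $d\ge3$ and weak disorder he had obtained $\beta_{\min}\propto L^{-(d-1)}$ [4]. His identification of $1/\beta_{\min}$ with a correlation length rests on a heuristic comparison with the true exponents $\gamma_s$, and long-range order was not established.

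Much has since been proved on the metallic side. For $d\ge3$ and weak uniform disorder there is an interval of absolutely continuous spectrum near the band edge [5]. For laws with all moments finite, delocalization and GOE statistics hold on tori when the disorder decreases as a power of the size [6]; that paper also announces results for fixed Gaussian disorder. These works do not control second moments of determinants, which are dominated by atypical samples. For such moments a crossover is known in one-dimensional band matrices [7]. We prove here that in the Anderson model itself they have two phases.

Consider the equation
$$\sum_{y\sim x}\psi_y+V_x\psi_x=E\psi_x,\qquad \mathbb EV_x=0,\quad \mathbb EV_x^2=W^2>0, \tag{1}$$
with i.i.d. $V_x$ and period $L$ in the $d-1$ transverse directions. Put $N=L^{d-1}$, and let $T_n$ be the $2N\times2N$ transfer matrix through $n$ slices. Define
$$\mu_k=\lim_{n\to\infty}\frac1n\ln\mathbb E\|\wedge^kT_n\|_{\rm HS}^2,\qquad \beta=\mu_N-\max_{k\ne N}\mu_k. \tag{2}$$
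The limits exist by submultiplicativity. Interchanging $\ln$ and $\mathbb E$ would turn $\beta$ into $2\gamma_{\min}$.

On the torus $\Lambda=\mathbb Z_n\times\mathbb Z_L^{d-1}$, let $H_0$ be the adjacency matrix and put $A=H_0-E$, $H=A+V$, $D=\det H$, $G=H^{-1}$. The product $DG_{xy}$ is a cofactor, and the corresponding correlation function is
$$\Phi(x,y)=\mathbb E(DG_{xy})^2/\,\mathbb ED^2. \tag{3}$$

**Theorem.** *Let $d\ge3$, $|E|<2d$, $E\notin 2d+4\mathbb Z$ and $0<\alpha\le1$. For every $W<W_0(d,E,\alpha)$ there are finite $b$ and $L_0$ such that, for even $L\ge L_0$:*

*(a) $\Phi(x,y)\ge e^{-b}$ for all $x,y\in\Lambda$, whenever $n$ is even and $L\le n\le L^{d-1-\alpha}$;*

*(b) $0\le\beta\le bL^{-(d-1-\alpha)}$.*

*In contrast, for any $d\ge2$ and any $E,W$ with $q=2d/\sqrt{W^2+E^2}<1$:*

*(c) $\Phi(x,y)\le{\rm const}\,q^{2|x-y|}$ and $\beta\ge2\ln(1/q)$, uniformly in the size.*

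The case $d=3$, $E=0$ is included. The scaling parameter $1/(\beta L)$ tends to infinity in case (b) when $\alpha<d-2$, and to zero in case (c).

---

We begin with (c) and with the relation between $\beta$ and $\Phi$. Every minor is affine in each $V_x$, so (2) and (3) depend only on the first two moments. For now take $V$ Gaussian, so that $G$ exists. For any $F$ affine in $V_x$,
$$\mathbb E|\partial_xF|^2\le\mathbb E|F|^2/{\rm Var}\,V_x. \tag{4}$$

The minor $F_{I,J}=D\det G_{IJ}$ does not depend on $V_x$ for $x\in I$. The equation $HG=1$ gives
$$(V_x-E)F_{xI,J}+\sum_{x'\sim x}F_{x'I,J}=\pm1_{x\in J}F_{I,J\setminus x}.$$
The $L^2$ norm of the first term is $2d/q$ times that of $F_{xI,J}$. Iteration and induction on $|I|$ give, for $q<1$,
$$\mathbb EF_{I,J}^2\le{\rm const}_{|I|}\;q^{2\,{\rm dist}(I,J)}\,\mathbb ED^2, \tag{5}$$
where ${\rm dist}(I,J)$ is the least total length of a matching of $I$ with $J$. This holds on the torus and on an open bar, and it proves the first part of (c).

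Take an open bar of $n$ slices, and let $\hat G$ be the restriction of $G$ to its two end slices. In the coordinates $(\psi_0,\psi_1,\psi_n,\psi_{n+1})$, the solution space of (1) is both the graph of $T_n$ and the graph of $-\hat G$. The change of parameters has Jacobian $\pm D$. Hence the minors of $T_n$ of order $k$ are the quantities $\pm D\det\hat G_{IJ}$ for which the right end contains $k-N$ more points of $I$ than of $J$. In particular $D$ has order $N$, and (5) completes (c).

For every $W$ the same correspondence gives
$$\sum_k\|\wedge^kT_n\|_{\rm HS}^2=D^2\det(1+\hat G^2)=|D\det(1+i\hat G)|^2 .$$
Here $D\det(1+i\hat G)$ is a combination of $4^N$ derivatives of $D$, and $D$ is itself a derivative of the determinant on the torus with $n+1$ slices. By (4), $\beta\ge0$, and on the torus $\mathbb ED^2\ge e^{n\mu_N-o(n)}$.

Now cut the torus at the slices of $x$ and $y$, obtaining independent transfer matrices $T'$ and $T''$. Then $D=\pm\det(1-T''T')$ [8], and
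$$DG_{xy}=\pm\det\begin{pmatrix}1&-T''&w\\-T'&1&0\\0&e^T&0\end{pmatrix}$$
with coordinate vectors $e,w$. This is bilinear in the minors of $T'$ and $T''$. It is multiplied by $s$ under $(T',T'')\to(sT',T''/s)$, so the orders of the two minors differ by one. Consequently, at fixed $L$,
$$\Phi(x,y)\le e^{-\beta n/4+o(n)}\quad\text{if the longitudinal distance of }x,y\text{ is at least }n/4. \tag{6}$$
It remains to bound $\Phi$ from below.

---

We interpolate between a damped pure system and the disordered one. Put $t=W^2$ and $\lambda=\ln(1/t)$, and let $\ell$ be the least odd integer above $1/t$. The sign $\lesssim$ hides a constant depending on $d,E$, and $\prec$ also hides a power of $\lambda$. Small positive constants are denoted by $c$. We first take $t$ small and then $L$ large.

On $\mathbb Z^d$ we have
$$(H_0-z)^{-1}=i\int_0^\infty e^{is(z-H_0)}ds,\qquad |e^{-isH_0}(0,x)|=\prod_j|J_{x_j}(2s)|. \tag{7}$$
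For $d\ge3$ the diagonal element is continuous up to the real axis, and its value $m_0$ at $E$ has positive imaginary part. Brouwer's theorem gives a number $m$ near $m_0$, imaginary if $E=0$, such that on $\Lambda$
$$g=(A+t\bar m)^{-1},\qquad g_{xx}=m .$$
Put $\rho={\rm Im}\,m$ and $\eta_0=t\rho$.

A *profile* is a function $0<\eta_x\le\eta_0$ on $\Lambda$. It defines
$$t_x=t-\eta_x/\rho,\qquad H=A+V+(t-t_x)\bar m,\qquad V_x=\pm\sqrt{t_x},$$
with independent fair signs. For $\eta=\eta_0$ we have $G=g$, and $\eta\to0$ gives (1). We use the notation
$$\langle X\rangle=\frac{\mathbb E|D|^2X}{\mathbb E|D|^2},\qquad \|X\|^2=\langle|X|^2\rangle,\qquad C_{xy}=\|G_{xy}\|^2,$$
$$\Gamma=G-g,\qquad \delta_v=\Gamma_{vv},\qquad \epsilon_v=\|\delta_v\|^2 .$$
The matrix $G$ is symmetric, and the Ward identity reads
$$\sum_y\eta_yC_{xy}=M_x:={\rm Im}\langle G_{xx}\rangle. \tag{8}$$

Suppose $DX$ is a fixed polynomial in the $H_{vv}$, affine in each, and put $\Delta_vX=D^{-1}(\partial_v-m)(DX)$. For example, $\Delta_vG_{xy}=\delta_vG_{xy}-G_{xv}G_{vy}$. For $F$ affine in $H_{vv}$, direct calculation gives
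$$\partial_{t_v}\mathbb E|F|^2=\mathbb E|(\partial_v-m)F|^2-|m|^2\mathbb E|F|^2 .$$
Hence
$$\partial_{t_v}\|X\|^2=\|\Delta_vX\|^2-\epsilon_v\|X\|^2. \tag{9}$$
Further, $\Gamma=-gUG$ with $U_v=V_v-t_v\bar m$, and $DG_{vy}$ does not depend on $V_v$. Averaging over $V_v$ gives
$$\langle\Gamma_{xy}\bar X\rangle=-\sum_vt_vg_{xv}\langle G_{vy}\overline{\Delta_vX}\rangle. \tag{10}$$

The next inequality closes this hierarchy of equations.

**Lemma 1.** *Let $X,Y$ be the two columns of $L_1GL_2+L_3$, with fixed matrices $L_i$. Then the matrix*
$$\Theta_{ij}=\|X_i\|^2\|Y_j\|^2+\|X_j\|^2\|Y_i\|^2-\|X_iY_j-X_jY_i\|^2$$
*is positive semidefinite.*

*Proof.* For real $z$ and $Z={\rm diag}\,z$, its quadratic form is
$$\Theta(z)=2\langle X^*ZX\rangle\langle Y^*ZY\rangle-2\big\langle(X^*ZX)(Y^*ZY)-|X^*ZY|^2\big\rangle. \tag{11}$$
Call a polynomial stable if it has no zeros when all its variables lie in the open upper half-plane. The determinant of a Hermitian matrix plus a diagonal of variables is stable. The operator $1-s\,\partial_\xi\partial_{\xi'}$ with $s\ge0$, and the substitution of real values, both give a stable polynomial or zero [9].

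Consider
$$\det\begin{pmatrix}{\rm diag}(\xi,\zeta)&\mathcal H\\ \mathcal H^*&{\rm diag}(\xi',w_1,w_2)\end{pmatrix},\qquad \mathcal H=\begin{pmatrix}H&L_2\\L_1&-L_3\end{pmatrix}.$$
Averaging over $V_v$ amounts to applying $1-t_v\partial_{\xi_v}\partial_{\xi'_v}$ at $V_v=0$, so the average is stable. Set $\xi=\xi'=0$ and $\zeta_i=-1/z_i$; zero values of $z_i$ follow by continuity. The Schur complement formula shows that
$$w_1w_2+w_1\langle Y^*ZY\rangle+w_2\langle X^*ZX\rangle+\big\langle(X^*ZX)(Y^*ZY)-|X^*ZY|^2\big\rangle$$
is stable. A real polynomial $w_1w_2+a_1w_1+a_2w_2+a_0$ is stable only if $a_0\le a_1a_2$. This is (11) $\ge0$. ∎

Since $\Theta_{ii}=2\|X_i\|^2\|Y_i\|^2$, the lemma implies
$$\big|\,\|X_1Y_2-X_2Y_1\|-\|X_1\|\|Y_2\|\,\big|\le\|X_2\|\|Y_1\|. \tag{12}$$
Take $X=(G_{xx}+w,\,G_{yx})$ and $Y=(G_{xy},\,G_{yy}+w')$, and let $|w|=|w'|\to\infty$ with arbitrary phases. Comparing the coefficients of $\bar ww'$ gives
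$$|\langle G_{xx}\bar G_{yy}\rangle-\langle G_{xx}\rangle\langle\bar G_{yy}\rangle|\le C_{xy}. \tag{13}$$

**Lemma 2.** *We have $\partial_{t_v}C_{xy}=C_{xv}C_{vy}-R^v_{xy}$, where*
$$|R^v_{xy}|\le2\sqrt{\epsilon_vC_{xy}C_{xv}C_{vy}},\qquad\text{and also}\qquad|\partial_{t_v}M_x|\le\sqrt{\epsilon_v}\,C_{xv}. \tag{14}$$
*For each real function $z$ there are numbers $\tau_{yv}=\tau_{vy}$ with*
$$\Big|\sum_x\eta_xz_xR^v_{xy}\Big|\le\sqrt{2\epsilon_vC_{vy}}\;\tau_{yv},\qquad \sum_v\eta_v\tau_{yv}^2\le2\sum_x\eta_xz_x^2C_{xy}. \tag{15}$$

*Proof.* Take $X_x=G_{xy}$ and $Y_x=G_{xv}$, with one more row $X_*=G_{vy}$, $Y_*=\delta_v$. By (9), $R^v_{xy}=\Theta_{x*}$. The Cauchy–Schwarz inequality for $\Theta$ gives the first bounds in (14) and (15), with $\tau_{yv}^2=\Theta(\eta z)$. Replacing $G_{xx}$ by $G_{xx}+w$ and letting $|w|\to\infty$ gives the bound for $M_x$.

For the last bound, let $\mathsf L$ send $\psi$ to two copies of $(\eta/2)^{1/2}\psi$. The scattering matrix $\mathsf S=1+2i\,\mathsf LG\mathsf L^T$ is unitary. In (11), take $X=\mathsf LGe_y$, let $Y$ be a column of $\mathsf S$, and let $Z$ equal $2z$ on the first copy and $0$ on the second.

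Sum over all columns. Since $\sum Y^*ZY={\rm tr}\,Z$ is not random, the result is $2\langle X^*Z^2X\rangle=4\sum_x\eta_xz_x^2C_{xy}$. Every term is nonnegative, and column $v$ of the second copy contributes $2\eta_v\tau_{yv}^2$. ∎

---

We need several estimates for $g$. We derive them on $\mathbb Z^d$. They carry over to $\Lambda$ for large $L$, because $g$ decays exponentially at fixed $t$. Write $e_k=2\sum_j\cos k_j-E$ and $\boldsymbol\pi=(\pi,\dots,\pi)$.

The bound $|J_j(s)|\lesssim|s^2-j^2|^{-1/4}$ [10] gives $\int_0^\infty|J_j|^3ds\lesssim(1+|j|)^{-1/2}$. Hölder's inequality in (7) and the Combes–Thomas estimate then yield
$$|g_{xy}|\lesssim\min\{(1+|x-y|)^{-1/6},\;t^{-1}e^{-ct|x-y|}\}. \tag{16}$$

For a cube $S$ of side $r\le\ell$,
$$t\,\|1_Sgg^*1_S\|_{\rm op}\lesssim r. \tag{17}$$
Indeed, $tgg^*={\rm Im}\,g/\rho$. Since $E$ is not a Van Hove point, some $|\sin k_j|$ exceeds $c$ wherever $|e_k|\le c$. On that set the integral of ${\rm Im}\,\hat g$ over $k_j$ is bounded. For $f$ supported in $S$ we have $\sup_{k_j}|\hat f|^2\lesssim r\int|\hat f|^2dk_j$, and (17) follows.

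The momentum average of $e^{-ise_k+is'e_{k+p}}$ has modulus $\prod_j|J_0(2|s-s'e^{ip_j}|)|$. Since $|s-s'e^{ip_j}|^2=(s-s')^2+4ss'\sin^2(p_j/2)$ and $d\ge3$, this product is
$$\lesssim(1+|s-s'|)^{-5/4}(1+|p|\min(s,s'))^{-1/4}.$$
Its integral against $e^{-\kappa(s+s')}$ over $s,s'>0$ is therefore $\lesssim\kappa^{-1}(1+|p|/\kappa)^{-1/4}$. Changing the sign of $s'$ replaces $p$ by $p-\boldsymbol\pi$. This has three consequences.

First, the kernel $P_{xy}=t|g_{xy}|^2$, which is stochastic by the Ward identity, satisfies
$$|\hat P(p)|\lesssim(1+|p|/t)^{-1/4},\qquad (P^{4d+1})_{xy}\lesssim t^d,\qquad 1-\hat P(p)\gtrsim\min(1,|p|^2/t^2). \tag{18}$$
The last bound follows from the first by $1-\cos js\le j^2(1-\cos s)$.

Second,
$$\int\frac{dk}{(1+r^2e_k^2)(1+r^2e_{p-k}^2)}\lesssim r^{-1}\big(r\,{\rm dist}(p,\{0,\boldsymbol\pi\})\big)^{-1/4}. \tag{19}$$

Third, if $E\ne0$, the matrix with entries $tg_{xy}^2$ has norm $\lesssim t^{1/4}$. For $|p-\boldsymbol\pi|\ge c$ this follows from the time integral. For the remaining $p$, the sum $\hat g(k)^{-1}+\hat g(p-k)^{-1}$ is bounded away from zero, so the symbol is $\lesssim t\int|\hat g|\lesssim t^{1/2}$.

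Call a cube of side $\ell$ a *cell*. Let $n\ge L$ be even and $L\le n_0\le L^{d-1-\alpha}$. Let $\mathcal B$ be a union of cells such that every site lies within longitudinal distance $n_0$ of one of them. Denote by $\mathcal P_h$ the set of profiles with $\eta\ge h\eta_0$ everywhere and $\eta\ge\eta_0/2$ on $\mathcal B$. Put
$$a=1/(288d^3),\qquad \epsilon=t^{a/2},\qquad K=t^{-a/(20d)}.$$

**Proposition.** *For $0<h\le1$, every profile in $\mathcal P_h$ satisfies, for all $x,y$ and all cells $B$,*
$$\|\Gamma_{xy}\|^2\le\epsilon,\qquad \sum_{v\in B}tC_{vy}\le K. \tag{20}$$

At $h=1$ we have $G=g$, and (20) is clear. The maxima over $\mathcal P_h$ are continuous in $h$. It therefore suffices to assume (20) on $\mathcal P_h$ and improve both bounds, which is done in the next two lemmas. Under this assumption $C_{xy}\lesssim1$ and $|M_x-\rho|\le\sqrt\epsilon$.

**Lemma 3.** *Under (20), $\|\Gamma_{xy}\|^2\prec t^{3a/4}$.*

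*Proof.* By (16), sums against $g_{xv}$ may be restricted to $|v-x|\le\ell\lambda^2$. The errors are smaller than any power of $t$, and we omit them. This region is covered by $\prec1$ cells. Splitting at distance $t^{-1/(2d)}$ gives
$$\sum_vt|g_{xv}|C_{vy}\prec K\omega,\qquad \omega=t^{1/(12d)}.$$

For a cube $S$ of side $r$ put $Y_v=\sum_{x\in S}\bar g_{xv}\Gamma_{xy}$. By (10),
$$\sum_{x\in S}\|\Gamma_{xy}\|^2=-\sum_vt_v\langle G_{vy}\overline{\Delta_vY_v}\rangle .$$
The expression $\Delta_vY_v=\delta_vY_v-G_{vy}\sum_{x\in S}\bar g_{xv}G_{xv}$ is a minor to which (12) applies. Thus
$$\sum_{x\in S}\|\Gamma_{xy}\|^2\prec\Big(K\sum_vt\epsilon_v\|Y_v\|^2\Big)^{1/2}+r^dK\omega .$$
For $r=1$ this gives
$$\|\Gamma_{xy}\|^2\prec K\sum_vP_{xv}\epsilon_v+K\omega. \tag{21}$$
From now on let $r=\lfloor\omega^{-1/d}\rfloor$. For cubes of side $O(r)$, (17) gives
$$\sum_{x\in S}\|\Gamma_{xy}\|^2\prec Kr. \tag{22}$$
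We write $\epsilon_x=\sigma_x^2+|u_x|^2$ with $u_x=\langle\delta_x\rangle$, and estimate both terms on average.

*The variance.* Put $F=G-\langle G\rangle$. Let $\chi$ equal $1$ on a cube $S$ of side $r$, vanish outside the tripled cube, and have Lipschitz constant $O(1/r)$. Set
$$F'=(1+irA)\chi F\chi(1+irA).$$
The commutator $r[A,\chi]$ is bounded. Since $|(H-A)_{xx}|\le2W$, the entries of $AF$, $FA$ and $AFA$ have norm $O(W)$. By (22),
$$\langle\|F'\|_{\rm HS}^2\rangle\prec Kr^{d+1}+r^{2d+4}t\prec Kr^{d+1}.$$

Let $f_x=\chi_x^2F_{xx}$. In terms of the Fourier transform of $F'$ in both indices,
$$\hat f(p)=\int\frac{\hat F'(k,p-k)}{(1+ire_k)(1+ire_{p-k})}\,\frac{dk}{(2\pi)^d}.$$
Where ${\rm dist}(p,\{0,\boldsymbol\pi\})\ge r^{-1+1/(6d)}$, Cauchy–Schwarz and (19) bound the integral of $\|\hat f(p)\|^2$ by $\prec Kr^{d-1/(24d)}$. The remaining momenta have measure $\lesssim r^{-d+1/6}$. There (13), (16) and (22) give
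$$\|\hat f(p)\|^2\le\sum_{x,y}\chi_x^2\chi_y^2C_{xy}\prec Kr^{2d-1/3}.$$
By Parseval's identity, the mean of $\sigma_x^2$ over $S$ is $\prec Kr^{-1/(24d)}\lesssim Kt^a$. The same then holds over every cell.

*The mean.* Equation (10) with $X=1$ gives $u_x=-\sum_vt_vg_{xv}\langle G_{vx}\bar\delta_v\rangle$. Decompose
$$\langle G_{vx}\bar\delta_v\rangle=g_{vx}\bar u_v+\langle\Gamma_{vx}\rangle\bar u_v+\langle G_{vx}(\bar\delta_v-\bar u_v)\rangle .$$
By (10), the vector $\langle\Gamma_{\cdot x}\rangle$ is $g$ applied to a vector with entries at most $t\sqrt{\epsilon C_{vx}}$ in modulus. Since $\|g\|_{\rm op}\lesssim1/t$, the sum of $t|\langle\Gamma_{vx}\rangle|^2$ over $|v-x|\le\ell\lambda^2$ is $\prec\epsilon K$. Therefore
$$\Big|u_x+\sum_vt_vg_{xv}^2\bar u_v\Big|\prec\epsilon\sqrt K+\sqrt{K(P\sigma^2)_x}. \tag{23}$$
The right side has mean square $\prec K^2t^a$ over each cell. If $E\ne0$, the sum on the left has mean square $\prec t^{1/2}$. So the mean of $|u_x|^2$ over each cell is $\prec K^2t^a$.

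For $E=0$ the same conclusion needs a separate argument. Put $\varsigma_x=(-1)^{x_1+\dots+x_d}$. Conjugation by $\varsigma$, together with $V\to-V$, shows that $u_x=i\varsigma_xy_x$ with real $y_x$, and that $g_{xv}^2=-\varsigma_x\varsigma_v|g_{xv}|^2$. Thus (23) bounds $y+P\theta y$, where $\theta_v=t_v/t$.

We have $\hat P\ge-1+c\lambda^{-4}$. For $|p|\le ct\lambda^{-2}$ this follows from the range of $P$. Otherwise it follows from (18) and $4(1+\hat P(p))\ge1-\hat P(2p)$. Hence
$$0\le\mathsf M:=\tfrac12(1-\theta^{1/2}P\theta^{1/2})\le1-c\lambda^{-4}.$$
Iterate $\lceil\lambda^6\rceil$ times the identity
$$\theta^{1/2}y=\mathsf M\theta^{1/2}y+\tfrac12\theta^{1/2}(y+P\theta y).$$
The iteration involves $\prec1$ cells and leaves a negligible remainder. It gives the required bound for $\theta^{1/2}y$, and then (23) gives it for $y$.

In both cases the mean of $\epsilon_v$ over each cell is $\prec K^2t^a$. Iterating (21) $4d+1$ times and using (18), we obtain $\|\Gamma_{xy}\|^2\prec K^{4d+3}t^a\le t^{3a/4}$. ∎

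**Lemma 4.** *If (20) holds on $\mathcal P_h$, then on $\mathcal P_h$ we have $\sum_{v\in B}tC_{vy}\lesssim\lambda$.*

*Proof.* Fix $\eta^*\in\mathcal P_h$, a cell $B$, and a nearest cell $B_0$ of $\mathcal B$. We use only profiles $\eta^*\le\eta\le\eta_0$, all of which lie in $\mathcal P_h$.

Attach two terminals to each site: a *permanent* one of weight $\eta_x^*$ and a *removable* one of weight $\eta_x-\eta_x^*$. Terminals of weight zero are dropped. Write $\eta_i$ for the weight of terminal $i$. By (8), the terminals form an electrical network with energy
$$\mathcal E(f)=\frac12\sum_{i,j}\eta_i\eta_jC_{ij}(f_i-f_j)^2=\sum_i\eta_iM_if_i^2-\sum_{i,j}\eta_i\eta_jC_{ij}f_if_j. \tag{24}$$
The network is connected, since $G$ is not block diagonal. For a current $J$ of total zero, the resistance is $\mathcal R(J)=\sup_f(J\cdot f)^2/\mathcal E(f)$, and $\sqrt{\mathcal R}$ is a norm.

*(i) Removing damping costs little resistance.* Decrease the weight of a removable terminal $k$ at a site $v$, and shift $f$ so that $f_k=0$. The second form in (24) and Lemma 2 give
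$$\Big|\partial_{t_v}\mathcal E(f)+\Big(\sum_i\eta_iC_{iv}f_i\Big)^2\Big|\le3\sqrt\epsilon\sum_i\eta_iC_{iv}f_i^2 .$$
If $J_k=0$, the potential generated by $J$ is harmonic at $k$, and the square vanishes. For that potential, $d\mathcal R=-d\mathcal E$.

Suppose the weights of any set of such terminals decrease as $e^{-s}$. Then $dt_v/ds=\eta_k/\rho$, and summation over $k$ gives $|d\ln\mathcal R(J)/ds|\le6\sqrt\epsilon/\rho$. Since $\lambda\sqrt\epsilon\to0$, multiplying these weights by $t^{10d}$ increases $\mathcal R(J)$ by a factor of at most $2^{\alpha/(4d)}$.

*(ii) Fully damped regions conduct.* For $x\ne y$, put $Q_{xy}=P_{xy}/2$ if $P_{xy}\ge t^{10d}$, and $Q_{xy}=0$ otherwise. Choose the diagonal so that $Q$ is stochastic. The range of $Q$ is at most $\ell\lambda^2$. As in (18),
$$0\le\hat Q(p)\le1-c\min(1,\ell^2|p|^2).$$

Suppose $\eta=\eta_0$ within distance $\ell\lambda^3$ of a set $\Omega$. Then $U=0$ there, so $\Gamma_{xy}$ is negligible for $x\in\Omega$. Hence $tC_{xy}\ge Q_{xy}/2$ for $y\ne x$, and
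$$\mathcal E(f)\gtrsim t\sum_{x\in\Omega}\Big[s_x^2+\sum_yQ_{xy}(\bar f_x-\bar f_y)^2\Big]. \tag{25}$$
Here $\bar f_x$ and $s_x^2$ are the weighted mean and variance of $f$ over the terminals at $x$.

For a function $\nu$ on fully damped sites, let $J[\nu]$ divide $\nu_x$ between the terminals in proportion to their weights. For $\varphi$ supported in $\Omega$, (25) and Cauchy–Schwarz give
$$\mathcal R\big(J[(1-Q)\varphi]\big)\lesssim t^{-1}\,\varphi\cdot(1-Q)\varphi. \tag{26}$$

*(iii) Removal from the outside inwards.* Put $\zeta=(\eta_0-\eta^*)1_B$. Let $f$ be supported on the removable terminals of $B$, with $\sum\zeta f^2=1$. Let $J$ equal $\zeta f$ on these terminals, compensated by a current on the permanent terminals of $B_0$ proportional to their weights. Then $J\cdot f=1$ and $\sum J_i^2/\eta_i\le3$. The total current $\nu_x$ at the sites satisfies $|\nu|_2^2\le3\eta_0$.

We have $|\hat\nu(p)|^2\le2\ell^d|\nu|_2^2$. For $p=(p_1,0)$ there is an additional factor $\lesssim\min(1,p_1^2n_0^2)$, because $\sum\nu=0$. Summing separately over momenta with nonzero and with zero transverse part, we obtain
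$$\frac jt\,|Q^j\nu|_2^2\lesssim w_j:=j^{-1/2}+(\ell/L)^{d-1}\min\{j^{1/2},\,j^{-1/2}n_0^2/\ell^2\}. \tag{27}$$
The first term is $j^{1-d/2}$ before we use $d\ge3$.

For $k\ge0$ let $\Omega_k$ be the $2^k\ell\lambda^4$-neighbourhood of $B\cup B_0$, and let $\Omega_{-1}=B$. Start from $\eta=\eta_0$. For $k$ decreasing from a large value to $-1$, multiply all removable weights outside $\Omega_k$ by $t^{10d}$. Let $\mathcal R_k$ be the resistance after step $k$, and put $J_k=J[Q^{2^k}\nu]$.

Apply (26) to $\varphi=\sum_{i=j}^{2j-1}Q^i\nu$ with $j=2^k$. Since $\varphi\cdot(1-Q)\varphi\le j|Q^j\nu|_2^2$, we get $\mathcal R_k(J_k-J_{k+1})\lesssim w_{2^k}$. The current $J_{k+1}$ is supported in $\Omega_k$, so (i) gives
$$\sqrt{\mathcal R_k(J_k)}\le O(\sqrt{w_{2^k}})+2^{\alpha/(8d)}\sqrt{\mathcal R_{k+1}(J_{k+1})}.$$
On a finite torus $J_k$ decays doubly exponentially in $k$. Therefore
$$\sqrt{\mathcal R_0(J_0)}\lesssim\sum_{k\ge0}2^{k\alpha/(8d)}\sqrt{w_{2^k}}\lesssim1+\big[(\ell/L)^{d-1}(n_0/\ell)^{1+\alpha/(2d)}\big]^{1/2}\lesssim1$$
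for large $L$.

By (25) and (26), the currents $J-J[\nu]$ and $J[\nu]-J_0$ also have $\mathcal R_0\lesssim1$. One more use of (i) gives $\mathcal R_{-1}(J)\lesssim1$, and hence $\mathcal E(f)\gtrsim1$ after the last step. The removable weight left outside $B$ totals at most $t^{8d}$. By (14), deleting it changes each $C_{xy}$ and $M_x$ by $O(t^{8d})$. So $\mathcal E(f)\gtrsim1$ also for the profile $\eta^*+\zeta$.

*(iv) The last cell.* For the profile $\eta^*+(1-s)\zeta$, put $\mathsf C_s(y,x)=C_{yx}\zeta_x/\rho$. The operator $\mathsf C_0$ is self-adjoint on $\ell^2(B,\zeta)$ and has nonnegative entries. By (iii) and (24), its norm there is at most $1-c$.

For the operator norm on $\ell^\infty(\Lambda)$, this gives $\|\mathsf C_0^{j+1}\|_\infty\lesssim\ell^d(1-c)^j$, while (8) gives $\|\mathsf C_0\|_\infty\le1+O(\sqrt\epsilon)$. Hence $\mathsf N=1-s\mathsf C_0$ satisfies $\|\mathsf N^{-1}\|_\infty\lesssim\lambda$ for $0\le s\le1$.

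By (15), (20) and $\zeta\le\eta/(1-s)$,
$$\partial_s\mathsf C_s=\mathsf C_s^2+\mathsf E_s,\qquad\|\mathsf E_s\|_\infty\lesssim\sqrt\epsilon\,K/(1-s).$$
The matrix $\mathsf X=\mathsf N\mathsf C_s\mathsf N-\mathsf C_0\mathsf N$ vanishes at $s=0$ and obeys
$$\partial_s\mathsf X=\mathsf X\mathsf N^{-2}\mathsf X+\mathsf N\mathsf E_s\mathsf N .$$
Since $\sqrt\epsilon K$ is a positive power of $t$, we get $\|\mathsf X\|_\infty\lesssim\sqrt\epsilon K\lambda$ up to $s=1-t^{10d}$. There
$$\|\mathsf C_s\|_\infty=\|\mathsf N^{-1}\mathsf C_0+\mathsf N^{-1}\mathsf X\mathsf N^{-1}\|_\infty\lesssim\lambda .$$
The remaining interval of $s$ is negligible by (14). Finally, $t=(\zeta_v+\eta_v^*)/\rho$ on $B$, and (8) bounds the contribution of $\eta^*$. ∎

This proves the Proposition.

---

We now remove the remaining damping. Take $\eta=\eta_0/2$ on $\mathcal B$ and $\eta=h\eta_0$ elsewhere, and let $h\to0$. The ratios defining $C_{xy}$ are continuous, since $\mathbb E|D|^2\ge\prod_vt_v>0$. In the limit, (8) and (20) give
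$$\sum_{v\in\mathcal B}tC_{xv}\ge1\quad\text{for every }x. \tag{28}$$

All $t_v\ge t/2$, so (12) and (4) imply
$$\|G_{xv}\|\|G_{vy}\|\le\|G_{vv}G_{xy}-G_{xv}G_{vy}\|+\|G_{vv}\|\|G_{xy}\|\le2\sqrt{2/t}\;\|G_{xy}\| .$$
Thus $\Psi(x,y)=-\ln(tC_{xy}/8)$ obeys the triangle inequality. For neighbouring sites, $2d\,g_{xy}$ is close to $1+Em_0\ne0$, so $C_{xy}\gtrsim1$ by (20). Hence $\Psi$ is bounded within a cell by a constant depending only on $d,E,W$.

If $F$ is affine in $H_{vv}$, changing $\eta_v$ from $\eta_0/2$ to $0$ changes $\mathbb E|F|^2$ by a factor between $1/3$ and $3$. Applying this to the numerator and the denominator of $C_{xy}$ gives
$$\Phi(x,y)\ge9^{-|\mathcal B|}\,C_{xy}. \tag{29}$$

For (a), take $n_0=n$ and let $\mathcal B$ be one cell. By (28), every site is at bounded $\Psi$-distance from this cell. So $\Psi$ is bounded on $\Lambda\times\Lambda$, and (29) proves (a).

For (b), let $n_0$ be the largest even integer not exceeding $L^{d-1-\alpha}$, and let $n=kn_0$ with $k$ even. Let $\mathcal B$ consist of the $k$ cells centred at $x_j=(jn_0,0)$, and put $x=(n_0/2,0)$. By (28) and reflection symmetry, some $j$ with $1\le j\le k/2$ satisfies $\Psi(x,x_j)\le b'+2\ln j$, where $b'=b'(d,E,W)$.

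If $2j-1\ge k/2$, the points $x$ and $x_j$ are at longitudinal distance at least $n/4$. Otherwise, reflection and translation give $\Psi(x_i,x_{i+2j-1})\le2b'+4\ln j$ for every $i$. Then $\lceil k/(4(2j-1))\rceil$ such steps cover a distance between $n/4$ and $3n/4$.

In either case, (29) yields a pair at longitudinal distance at least $n/4$ with $\Phi\ge e^{-b''k}$, where $b''=b''(d,E,W)$. Comparing with (6) as $k\to\infty$, we get $\beta\le4b''/n_0$. This completes the proof of the Theorem. ∎

---

We end by comparing the present approach with earlier ones. The exponents of [2–4] are eigenvalues of the averaged tensor square of the transfer matrix, and the largest of them is $\mu_1$. The exponent $\beta$ involves $N$ solutions at once, as $\gamma_{\min}$ does, and it is not the $\beta_{\min}$ of those papers. Its connection with a correlation function is proved in (6), and the termwise inequality $\beta_s\ge2\gamma_s$ asserted in [3] is not needed. Part (b) gives for $\beta$ an upper bound with the power of $L$ found in [4], up to the arbitrarily small $\alpha$.

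Several ingredients are borrowed:

(i) Trading damping for disorder is the characteristic flow of random matrix theory [11], used for the Anderson model in [5,6]. Self-consistent equations such as (10) were developed for this model in [12].

(ii) The network (24) and the idea of following its inverse form appear in [5].

(iii) The use of stability for averaged determinants follows [13], and (13) is an analogue of the Dunlop–Newman inequality [14]. To our recollection, stability is also combined with the successive removal of pins in the proof of ferromagnetism in [15].

The new steps are the factorization bounds (12) and (15) for the ensemble weighted by $|D|^2$, the local estimate of Lemma 3, and the removal of damping from the outside inwards. The last of these makes a small loss at each scale summable for $d\ge3$.

The theorem concerns second moments. Because the weight $D^2$ changes the ensemble, it gives no bound on $\gamma_{\min}$ and no statement about the spectral type. It does not locate the transition, and it leaves open weak disorder for $d=2$, including the Kosterlitz–Thouless transition proposed in [3,4].
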